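\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[Rigidity via the Einstein tensor]
{A short proof of rigidity for nonpositively\\ curved manifolds with convex boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ghomi and Spruck proved that a compact $3$-manifold with curvature $K\leq a\leq 0$, bounded by strictly convex spheres whose tangent planes have curvature $a$, is a convex domain in Euclidean or hyperbolic space. We give a short proof of this theorem, which consists of the Cartan-Hadamard covering argument and one integration by parts with the Einstein tensor. The proof extends to all dimensions $n\geq 3$, and to weakly convex boundaries.
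\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal{H}$ be a \emph{Cartan-Hadamard} manifold, i.e., a complete simply connected Riemannian manifold whose sectional curvature $K$ is nonpositive. By the gap theorems of Greene-Wu \cite{greene-wu} and Gromov \cite[Sec.~5]{bgs}, in dimensions $n\geq 3$ the curvature of $\mathcal{H}$ cannot have compact support unless it vanishes. Ghomi and Spruck \cite[Thm.~1.1]{ghomi-spruck} obtained the following version of this phenomenon for manifolds with boundary, the case $a=0$ being due to Schroeder and Strake \cite{schroeder-strake}. Our aim is to prove it using only textbook Riemannian geometry.

\begin{theorem}[Ghomi-Spruck]\label{thm:main}
Let $a\leq 0$, and $M$ be a compact connected Riemannian $3$-manifold with $K\leq a$. Assume that $\partial M$ is nonempty, $\C^2$, and strictly convex, that its components are simply connected, and that $K(T_p\partial M)=a$ for all $p\in\partial M$. Then $M$ embeds isometrically onto a convex domain in the complete simply connected $3$-space $\mathcal{H}_a$ of constant curvature $a$, and so is diffeomorphic to a ball.
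\end{theorem}

Here $M$ is viewed as a domain with $\C^2$ boundary in a smooth Riemannian manifold $N$, on which no further conditions are imposed. We call $\partial M$ \emph{strictly convex} if its second fundamental form $\mathrm{I\!I}(v,w):=\langle\nabla_v\nu,w\rangle$ is positive definite, where $\nu$ is the outward unit normal.

In our proof the convexity and topology of $\partial M$ serve only to control the exponential map. So for domains in a Cartan-Hadamard manifold neither is needed to conclude that $K\equiv a$. This gives the following extension of \cite[Cor.~1.2]{ghomi-spruck} to surfaces $\Gamma$ of any shape and genus. Let $\G(\Gamma):=\int_\Gamma\det(\mathrm{I\!I})$, and write $|\Gamma|$ and $\chi(\Gamma)$ for the area and Euler characteristic of $\Gamma$.

\begin{corollary}\label{cor}
Let $\Omega$ be a compact domain with $\C^2$ boundary $\Gamma$ in a Cartan-Hadamard $3$-manifold $\mathcal{H}$ with $K\leq a\leq 0$. Then
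$$
\G(\Gamma)\geq 2\pi\chi(\Gamma)-a|\Gamma|,
$$
and equality holds precisely when $K\equiv a$ on $\Omega$.
\end{corollary}

\begin{proof}
The Gauss equation and the Gauss-Bonnet theorem show that the two sides differ by $\int_{p\in\Gamma}\big(a-K(T_p\Gamma)\big)\geq 0$. If this integral vanishes, then $K(T_p\Gamma)=a$ for all $p\in\Gamma$. Part II of the proof below, applied on $\Omega$ to the radial vector field of $\mathcal{H}$ about any point, then gives $K\equiv a$ on $\Omega$. The converse is immediate.
\end{proof}

The proof of Theorem \ref{thm:main} in \cite{ghomi-spruck} first obtains $K\equiv a$ near $\partial M$ from a comparison formula for total curvature and the Gauss-Bonnet theorem. It then develops a collar of $\partial M$ into $\mathcal{H}_a$, uses Alexander's convexity theorem \cite{alexander} to glue ends to $M$, and sweeps the resulting manifold by spheres. Ghomi \cite{ghomi-rigidity}, following an outline of Petrunin, found another approach, which applies to simply connected $n$-manifolds with $\C^n$ boundary under a weaker convexity assumption. It combines the Gauss-Codazzi equations with a Schur comparison theorem, Reshetnyak majorization, and the Kirszbraun-Lang-Schroeder extension theorem. For $a=0$, that method was extended to $\C^1$ convex surfaces in Cartan-Hadamard $3$-manifolds in \cite{ghrs}. See also Seshadri \cite{seshadri} for the case of geodesic balls.

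We need none of these tools. Instead we use the fact that the Einstein tensor of $M$, shifted by $a$, is positive semidefinite, is divergence free, and annihilates $\nu$. On a bounded domain in $\R^n$, any symmetric tensor with these properties is known to vanish, see Serre \cite[Prop.~2.3]{serre}, and we carry that principle over to nonpositive curvature. The integral formula involved is a form of the Pohozaev-Schoen identity \cite{schoen}. The positivity of the shifted Einstein tensor, and the divergence of a positive tensor applied to a gradient, also appear in recent work of Ghomi \cite[Lems.~2.3 and 4.1]{ghomi-convexity}, who uses them along a hypersurface to prove its convexity. Our contribution is to apply these ideas in the interior of $M$, and to read off the topology of $M$ directly from its exponential map.

\section{Proof of Theorem \ref{thm:main}}

There are three parts. First we show that the exponential map at any interior point maps a star-shaped domain diffeomorphically onto $M$. Next we integrate the Einstein tensor against the derivative of the radial vector field to obtain $K\equiv a$. Normal coordinates then give the embedding into $\mathcal{H}_a$.

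\subsection*{(Part I)}
Fix an interior point $o$ of $M$, and for $v\in T_oM$ let $\gamma_v(t):=\exp_o(tv)$. Let $D\subset T_oM$ be the set of $v$ such that $\gamma_v$ is defined and lies in $M$ for $0\leq t\leq 1$. We claim that $f:=\exp_o|_D\colon D\to M$ is a diffeomorphism.

Since $M$ is compact, a geodesic can be continued for as long as it stays in $M$. So $v\notin D$ exactly when $\gamma_v(t)\in N\setminus M$ for some $t\in[0,1]$, which is an open condition. Thus $D$ is closed. For $v$ in the unit sphere $S\subset T_oM$, let $\tau(v)\in(0,\infty]$ be the first time at which $\gamma_v$ meets $\partial M$, and set $U:=\{v\in S:\tau(v)<\infty\}$. If $0\leq t<\tau(v)$, then $tv$ is an interior point of $D$. By strict convexity, a geodesic tangent to $\partial M$ lies outside $M$ just before and just after the tangency. So, for $v\in U$, the geodesic $\gamma_v$ crosses $\partial M$ transversally at time $\tau(v)$ and leaves $M$. By the implicit function theorem, $U$ is open in $S$ and $\tau$ is $\C^2$ on $U$. Hence $D$ is a star-shaped domain with $\C^2$ boundary
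\begin{equation}\label{eq:boundary}
\partial D=f^{-1}(\partial M)=\{\tau(v)v: v\in U\}.
\end{equation}

For $v\in D$ and $0\neq w\in T_oM$, consider the Jacobi field $J(t):=\partial_s\gamma_{v+sw}(t)|_{s=0}$. It satisfies $J(0)=0$, $J'(0)=w$, and $J(1)=df_v(w)$. Since $K\leq 0$ along $\gamma_v$, the function $|J|$ is convex on $[0,1]$. Comparing the slope of its chord with its slopes at the end points gives
\begin{equation}\label{eq:jacobi}
|w|\leq |J(1)|\leq |J|'(1).
\end{equation}

By \eqref{eq:boundary} and the first inequality in \eqref{eq:jacobi}, $f$ is a local diffeomorphism of manifolds with boundary which does not decrease lengths. So $f$ is a covering map, just as in the proof of the Cartan-Hadamard theorem \cite[Chap.~7]{docarmo}. Indeed, a partial lift of a $\C^1$ path in $M$ has finite Euclidean length, so it has a limit in the closed set $D$ and can be continued. Thus all $\C^1$ paths lift, and lifting the radii of a coordinate ball or half-ball in $M$ shows that it is evenly covered.

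Now let $\Gamma$ be a component of $\partial M$, and $\Gamma'$ be a component of $f^{-1}(\Gamma)$. Since $\Gamma$ is simply connected, $f\colon\Gamma'\to\Gamma$ is a homeomorphism. So $\Gamma'$ is a compact component of $\partial D$. By \eqref{eq:boundary}, its radial projection is both compact and open in $S$, and therefore is all of $S$. Hence $U=S$ and $\Gamma'=\partial D$. It follows that each point of $\Gamma$ has only one preimage. So the covering $f$ has one sheet, which proves the claim.

\subsection*{(Part II)}
Let $X$ be the radial vector field on $M$ about $o$, given by $X(f(v)):=\gamma_v'(1)$. Differentiating in the direction $w$ yields $\nabla_{J(1)}X=J'(1)$. So, by the second inequality in \eqref{eq:jacobi},
$
\langle\nabla_{J(1)}X,J(1)\rangle=|J(1)|\,|J|'(1)\geq|J(1)|^2.
$
As $df_v$ is onto, we obtain the usual Hessian comparison inequality
\begin{equation}\label{eq:X}
\langle\nabla_eX,e\rangle\geq 1
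\end{equation}
for all unit tangent vectors $e$ of $M$. Next consider the field of self-adjoint operators
$$
E:=\Ric-\tfrac12\Scal\cdot I+aI,
$$
where $\Ric$ and $\Scal$ are the Ricci and scalar curvatures of $M$, and $I$ is the identity. By the contracted second Bianchi identity, $\diver E=0$. If $e_1,e_2,e_3$ are orthonormal and $K_{ij}$ is the curvature of the plane spanned by $e_i$ and $e_j$, then $\langle\Ric e_3,e_3\rangle=K_{13}+K_{23}$, while $\frac12\Scal=K_{12}+K_{13}+K_{23}$. So for every unit vector $e$,
\begin{equation}\label{eq:E}
\langle Ee,e\rangle=a-K(e^\perp)\geq 0.
\end{equation}
In particular $\langle E\nu,\nu\rangle=0$ on $\partial M$. Since $E$ is positive semidefinite, this forces $E\nu=0$.

At any point of $M$, let $e_i$ be orthonormal eigenvectors of $E$, with eigenvalues $\lambda_i\geq 0$. Since $\diver E=0$, \eqref{eq:X} gives
$$
\diver(EX)=\sum_i\langle E\nabla_{e_i}X,e_i\rangle=\sum_i\lambda_i\langle\nabla_{e_i}X,e_i\rangle\geq\tr E.
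$$
Thus, by the divergence theorem,
$$
0\leq\int_M\tr E\leq\int_M\diver(EX)=\int_{\partial M}\langle X,E\nu\rangle=0.
$$
So $E\equiv 0$, and \eqref{eq:E} shows that $K\equiv a$ on $M$.

\subsection*{(Part III)}
Choose $o'\in\mathcal{H}_a$, and identify $T_{o'}\mathcal{H}_a$ with $T_oM$ by a linear isometry. Then $F:=\exp_{o'}\circ f^{-1}\colon M\to\mathcal{H}_a$ is an embedding by Part I. By Part II, the Jacobi equations along corresponding radial geodesics of $M$ and $\mathcal{H}_a$ coincide in parallel frames. Hence $|df_v(w)|=|d(\exp_{o'})_v(w)|$ for all $v\in D$ and $w\in T_oM$, which means that $F$ is isometric.

Since $o$ was an arbitrary interior point in Part I, any two interior points of $M$ are joined by a geodesic in $M$. Its image under $F$ is the unique geodesic segment of $\mathcal{H}_a$ between the corresponding points. Passing to limits, we see that the compact set $F(M)$ contains the segment between any two of its points. So $F(M)$ is a compact convex domain with $\C^2$ boundary, and in particular is diffeomorphic to a ball. \qed

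\section{Notes}

\begin{note}
Theorem \ref{thm:main} holds in every dimension $n\geq 3$, provided that $K\equiv a$ on all planes tangent to $\partial M$. We only need to replace $aI$ by $\binom{n-1}{2}aI$ in the definition of $E$. Then \eqref{eq:E} becomes
$$
\langle Ee,e\rangle=\sum_{1\leq i<j\leq n-1}(a-K_{ij})\geq 0,
$$
for any orthonormal basis $e_1,\dots,e_{n-1}$ of $e^\perp$. As before $E\equiv 0$, so each summand vanishes. Since $n\geq 3$, every plane lies in some $e^\perp$, and thus $K\equiv a$. Note also that Part I requires just one component of $\partial M$ to be simply connected.
\end{note}

\begin{note}
Strict convexity may be relaxed to $\mathrm{I\!I}\geq 0$. It was used only to show that a geodesic from $o$ is transversal to $\partial M$ at its first contact, and this remains true; compare Bishop \cite{bishop}. To check it, let $\rho$ be the distance from $\partial M$ in $M$, which is $\C^2$ near $\partial M$. The Hessian operator $\nabla^2\rho$ is negative semidefinite on $\partial M$, and its derivative along normal geodesics is bounded, by the Riccati equation. So $\nabla^2\rho\leq C\rho I$ near $\partial M$, for a constant $C>0$. Suppose that a unit speed geodesic $\gamma\colon[0,\delta]\to M$ is tangent to $\partial M$ at $\gamma(0)$, where $\delta$ is small. Then $h:=\rho\circ\gamma\geq 0$ satisfies $h(0)=h'(0)=0$ and $h''\leq Ch$. Hence $\max h\leq (C\delta^2/2)\max h$, which gives $h\equiv 0$ once $C\delta^2<2$. Applying this to a geodesic from $o$, traced backward from its first contact with $\partial M$, rules out tangency.
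\end{note}

\begin{note}
Part II also applies when $K\geq a\geq 0$, with $-E$ in place of $E$. Suppose that $M$ is a compact $n$-manifold of this kind, $n\geq 3$, with smooth strictly convex boundary, and $K\equiv a$ on planes tangent to $\partial M$. Every compact nonnegatively curved manifold with smooth strictly convex boundary carries a smooth function $u$ with positive definite Hessian \cite[Sec.~2]{psuz}. A constant multiple $X$ of $\nabla u$ then satisfies \eqref{eq:X}, and so $K\equiv a$ on $M$. See \cite[Note~3.1]{ghomi-spruck} and Hang-Wang \cite{hang-wang} for earlier results in this direction.
\end{note}

\end{document}
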